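# When is convolution an open map?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that convolution on $\ell^1(G)$ is an open map if and only if $G$ is a finite abelian group. This answers two questions of Kania and Maślany. We also classify the locally compact groups for which $M(G)$ has open convolution, and the [IN]-groups for which $L^1(G)$ does. The latter are exactly the profinite abelian groups, so convolution is not open on $L^1(\mathbb T)$ or $L^1(\mathbb R)$. In contrast, we exhibit a non-compact, non-abelian group for which convolution on $L^1(G)$ is uniformly open.

## 1. Introduction

All algebras are complex. Multiplication in a Banach algebra is *open at* $(a,b)$ if for every $\varepsilon>0$ there is $\delta>0$ such that each $ab+h$ with $\|h\|<\delta$ equals $a'b'$ for some $a',b'$ with $\|a'-a\|,\|b'-b\|<\varepsilon$. It is *open* if it is open at every pair. It is *uniformly open* if $\delta$ can be chosen independently of the pair.

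### Previous results

Draga and Kania [DK] showed that convolution on $\ell^1(G)$ is not open if $G$ is abelian and $\dim\widehat G\ge2$, and that it is not uniformly open for $G=\mathbb Z$. Kania and Maślany [KM] ruled out uniform openness for all abelian groups of unbounded exponent. They asked [KM, Questions 2 and 3]:

- Can the group algebra of an infinite group of bounded exponent have (uniformly) open convolution?
- Is there any infinite group $G$ for which $\ell^1(G)$ has open convolution?

The best result so far is the following.

**Theorem (Flores [F, Theorem 1.2]).** *If $G$ is non-abelian or has an element of infinite order, then convolution on $\ell^1(G)$ is not open.*

Flores leaves open the case of infinite abelian torsion groups, noting that their algebras could still have open, or even uniformly open, multiplication. For these groups the dual is totally disconnected, so the dimension and winding-number obstructions to openness in [DK, F] are unavailable.

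### New results

**Theorem A.** *For a discrete group $G$, convolution on $\ell^1(G)$ is open if and only if $G$ is finite and abelian. The same holds for the measure algebra $M(G)$ of any locally compact group.*

A locally compact group is an *[IN]-group* if its identity has a compact conjugation-invariant neighbourhood. All abelian, compact and discrete groups are [IN]-groups.

**Theorem B.** *Let $G$ be an [IN]-group. Convolution on $L^1(G)$ is open if and only if $G$ is profinite and abelian. It is uniformly open if and only if $G$ is finite and abelian.*

To my knowledge this is new even for the circle. The [IN] hypothesis cannot be dropped.

**Theorem C.** *There is a second countable, non-compact, non-abelian locally compact group $G$ for which convolution on $L^1(G)$ is uniformly open.*

We do not classify the groups outside the class [IN]. A consequence for Fourier algebras is given in Corollary 6.

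The main work is the following rigidity theorem. Here $\mathbb T=\mathbb R/\mathbb Z$.

**Theorem D.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $G$ be an infinite discrete abelian torsion group, or let $G=\mathbb T$. Then there are $f,g$ in the unit ball of $L^1(G)$ such that, whenever $\phi,\psi\in M(G)$ and $c\in\mathbb C$ satisfy*
$$\|\phi-f\|\le\varepsilon_0,\qquad \|\psi-g\|\le\varepsilon_0,\qquad \phi*\psi=f*g+c\,\delta_0,$$
*we have $c=0$.*

### Method

We build $f$ and $g$ as rapidly convergent sums of blocks. Given $\phi$ and $\psi$, Ramsey's theorem provides, at each scale, a holomorphic two-parameter family of almost multiplicative functionals. On this family $f*g$ has approximately a non-degenerate critical point. At such a point the two factors obey a dichotomy: if both are small, then both are much smaller. The gain lets us pass to the next scale, and in the limit it forces $c=0$.

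These functionals are finitary analogues of the generalized characters and analytic discs in the theory of the Wiener–Pitt phenomenon. The use of a series of blocks is in the spirit of Malliavin's counterexample to spectral synthesis. See [GMc] for both topics.

## 2. Four lemmas

In Sections 2 and 3, $G$ is one of the groups in Theorem D, written additively. Its dual $\Gamma$ is regarded as a multiplicative group of functions on $G$, and $H^\perp\subset\Gamma$ is the annihilator of a subgroup $H$. We write $\mathbb D$ for the open unit disc, $\mathbb E$ for an average, and $\nu(\chi)=\int\chi\,d\nu$.

Let $\mathcal P$ be the set of positive measures in $M(G)$ of mass at most $1$. For $\mu\in\mathcal P$ and a Borel function $\chi:G\to\overline{\mathbb D}$, put
$$D_\mu(\chi)=\iint|\chi(u+v)-\chi(u)\chi(v)|\,d\mu(u)\,d\mu(v).$$
This vanishes when $\chi\in\Gamma$. Moreover, if $|\nu|,|\nu'|\le\mu$, then
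$$D_\mu(\chi\chi')\le D_\mu(\chi)+D_\mu(\chi'),\qquad |(\nu*\nu')(\chi)-\nu(\chi)\nu'(\chi)|\le D_\mu(\chi).\tag{1}$$

For $p\in\overline{\mathbb D}$ and $s\in\mathbb D$, define
$$p^{[s]}=p\,|p|^{s/2},\qquad 0^{[s]}=0.$$
This is holomorphic in $s$, multiplicative in $p$, and of modulus at most $1$. Its real differential in $p$ has norm at most $\frac32|p|^{-1/2}$. Integrating along a segment gives
$$|p^{[s]}-q^{[s]}|\le5|p-q|^{1/2}.\tag{2}$$

### A dichotomy at a critical point

**Lemma 1.** *Let $\Phi,\Psi:\mathbb D^2\to\overline{\mathbb D}$ and $U,V:\mathbb D\to\mathbb C$ be holomorphic, with $U(0)=V(0)=0$ and $\kappa=|U'(0)V'(0)|>0$. Suppose that, for some $c\in\mathbb C$,*
$$|\Phi(s,t)\Psi(s,t)-c-U(s)V(t)|\le\eta\qquad(s,t\in\mathbb D).$$
*Put $r=|\Phi(0,0)|+|\Psi(0,0)|$. If $r+\eta\le\kappa/4$, then $r\le8\eta/\kappa$.*

*Proof.* The Taylor coefficients $\Phi_{jk},\Psi_{jk}$ have modulus at most $1$. Those of $\Phi\Psi-c-UV$ have modulus at most $\eta$. The coefficients of $s^2$, $t^2$ and $st$ therefore give
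$$|\Phi_{10}\Psi_{10}|,\ |\Phi_{01}\Psi_{01}|\le r+\eta\le\tfrac14\kappa,\qquad |\Phi_{10}\Psi_{01}+\Phi_{01}\Psi_{10}|\ge\tfrac34\kappa.$$
Let $J=\Phi_{10}\Psi_{01}-\Phi_{01}\Psi_{10}$. Since
$$J^2=(\Phi_{10}\Psi_{01}+\Phi_{01}\Psi_{10})^2-4\Phi_{10}\Psi_{10}\Phi_{01}\Psi_{01},$$
we have $|J|\ge\kappa/2$.

The coefficients of $s$ and $t$ show that
$$P=\Phi_{00}\Psi_{10}+\Psi_{00}\Phi_{10},\qquad Q=\Phi_{00}\Psi_{01}+\Psi_{00}\Phi_{01}$$
have modulus at most $\eta$. Now $J\Phi_{00}=\Phi_{10}Q-\Phi_{01}P$ and $J\Psi_{00}=\Psi_{01}P-\Psi_{10}Q$. Hence $|J|r\le4\eta$. ∎

### Almost multiplicative averages of characters

**Lemma 2.** *For every positive integer $K$ there is $N$ with the following property. Given $y_1,\dots,y_N\in\Gamma$ and $\mu\in\mathcal P$, there is a $K$-element set $I\subset\{1,\dots,N\}$ such that $m=\mathbb E_{i\in I}\,y_i$ satisfies*
$$D_\mu(m)\le3K^{-1/2},\qquad \mathbb E_{i\in I}|\nu(y_i-m)|\le3K^{-1/2}\quad\text{whenever }|\nu|\le\mu.$$

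*Proof.* Work in $L^2(\mu)$. Divide $[-1,1]$ into $2K$ intervals of length $1/K$, and colour the pair $\{i,j\}$ by the interval containing $\operatorname{Re}\langle y_i,y_j\rangle$. If $N$ is large in terms of $K$, Ramsey's theorem gives a $K$-element set $I$ and $\rho\in[-1,1]$ with $|\operatorname{Re}\langle y_i,y_j\rangle-\rho|\le1/K$ for distinct $i,j\in I$.

For real numbers $(\alpha_i)_{i\in I}$ with sum zero,
$$\Big\|\sum_i\alpha_iy_i\Big\|^2=\sum_{i,j}\alpha_i\alpha_j\big(\operatorname{Re}\langle y_i,y_j\rangle-\rho\big)\le2\sum_i\alpha_i^2+\frac1K\Big(\sum_i|\alpha_i|\Big)^2\le3\sum_i\alpha_i^2.$$
Put $e_i=y_i-m$. Subtracting the mean of the coefficients and separating real and imaginary parts, we get $\|\sum\alpha_ie_i\|^2\le6\sum|\alpha_i|^2$ for all complex $\alpha_i$. Taking adjoints gives
$$\mathbb E_{i\in I}|\langle e_i,h\rangle|^2\le\frac6K\|h\|^2\qquad(h\in L^2(\mu)).$$
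The choice $h=\overline{d\nu/d\mu}$ proves the second assertion.

For the first, note that $m(u+v)-m(u)m(v)=\mathbb E_i\,e_i(u)e_i(v)$ and $\mathbb E_j|e_j|^2=1-|m|^2\le 1$. By Cauchy–Schwarz,
$$D_\mu(m)^2\le\mathbb E_{i,j}|\langle e_i,e_j\rangle|^2\le\frac6K\,\mathbb E_j\|e_j\|^2\le\frac6K.\qquad∎$$

### The blocks

In the next lemma it is essential that $Y$, $z$ and $U$ are chosen before $\mu$.

**Lemma 3.** *Let $X\subset\Gamma$ be a finite set, $H\le G$ a finite subgroup, and $0<\eta<1$. There exist*

- *a finite subgroup $H'\supset H$ and a measure $z$ supported on $H'$ with $\|z\|\le2$,*
- *a finite set $Y\subset H^\perp$,*
- *a holomorphic function $U$ on $\mathbb D$ with $|U|\le2$, $U(0)=0$ and $|U'(0)|\ge1/20$,*

*with the following properties.*

*(a) $z(xy)=0$ for all $x\in X$ and $y\in Y$.*

*(b) $\int|x-1|\,d|z|\le\eta$ for all $x\in X$.*

*(c) For every $\mu\in\mathcal P$ there is a non-empty $I\subset Y$ such that $m=\mathbb E_{y\in I}\,y$ satisfies, for all $s\in\mathbb D$ and all $\nu$ with $|\nu|\le\mu$,*
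$$|z(m^{[s]})-U(s)|\le\eta,\qquad D_\mu(m^{[s]})\le\eta,\qquad\mathbb E_{y\in I}|\nu(y-m)|\le\eta.$$

*Proof.* Choose $K$ with $5(3K^{-1/2})^{1/2}\le\eta/2$, and take $N$ from Lemma 2. Let $\theta>0$ be sufficiently small in terms of $N$, $|X|$ and $\eta$.

We construct torsion elements $t_i\in G$ and characters $y_i$ inductively. The group $G_i=\langle H,t_1,\dots,t_{i-1}\rangle$ is finite, so $G$ has infinitely many torsion elements that are distinct modulo $G_i$. By the pigeonhole principle, some difference $t_i\notin G_i$ of two of them satisfies
$$|\gamma(t_i)-1|\le\theta\qquad(\gamma\in X\cup\{y_1,\dots,y_{i-1}\}).$$
Choose $y_i\in G_i^\perp$ with $y_i(t_i)\ne1$. Replacing $y_i$ by a power, we may assume $\operatorname{Re}y_i(t_i)\le0$. The $y_i$ are distinct, because $y_j(t_i)=1$ for $j>i$.

Pass to a subsequence along which $y_i(t_i)$ converges, and keep $N$ sufficiently late terms. After relabelling, there is $\lambda$ with $|\lambda|=1$ and $\operatorname{Re}\lambda\le0$ such that
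$$|y_i(t_i)-\lambda|\le\theta,\qquad|y_i(t_j)-1|\le\theta\quad(i\ne j),\qquad|x(t_j)-1|\le\theta\quad(x\in X).$$
Put $Y=\{y_1,\dots,y_N\}$ and $H'=\langle H,t_1,\dots,t_N\rangle$.

Let $\xi_1,\dots,\xi_N$ be independent $\{0,1\}$-valued random variables of mean $1/4$, and let $\sigma$ be the law of $S=\sum\xi_jt_j$. Then
$$|x(S)-1|\le N\theta\quad(x\in X),\qquad|y_i(S)-\lambda^{\xi_i}|\le N\theta.\tag{3}$$
The mean of $\lambda^{\xi_i}$ is $b=(3+\lambda)/4$, and $1/2\le|b|\le4/5$. Define
$$\tilde z=\sigma-b\,\delta_0,\qquad U(s)=b^{[s]}-b.$$
Then $\|\tilde z\|\le9/5$ and $|U'(0)|=\frac12|b|\log(1/|b|)\ge\frac14\log\frac54>\frac1{20}$.

By (3), $|\tilde z(\gamma)|\le2N\theta$ for $\gamma\in XY$. Let $\omega$ be the Haar probability measure of $H'$, and put
$$z=\tilde z-\sum_\gamma\tilde z(\gamma)\,\overline\gamma\,\omega,$$
where $\gamma$ runs over the distinct restrictions to $H'$ of members of $XY$. Orthogonality of characters gives (a). Also $\|z-\tilde z\|\le2|X|N^2\theta$. For small $\theta$ this gives $\|z\|\le2$ and, together with (3), property (b).

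Given $\mu$, take $I$ from Lemma 2 and identify it with a subset of $Y$. The last inequality in (c) is immediate. The second holds because (2) gives $D_\mu(m^{[s]})\le5D_\mu(m)^{1/2}$.

For the first, independence and (3) give $\int|m-b|\,d\sigma\le K^{-1/2}+N\theta$. Since $m(0)=1$, inequality (2) yields
$$|z(m^{[s]})-U(s)|\le\|z-\tilde z\|+5(K^{-1/2}+N\theta)^{1/2}\le\eta$$
for small $\theta$. ∎

### An additional lemma for the circle

The following is a uniform form of Wiener's lemma on continuous measures. It is not needed for Theorem A.

**Lemma 4.** *Let $G=\mathbb T$, let $H$ be a finite subgroup, and let $\eta>0$. There are a finite non-empty set $W\subset H^\perp$ and a finite set $\mathcal T$ of pairs $(\tau,\zeta)$ with the following properties. In each pair, $\tau:\mathbb T\to[0,1]$ is continuous and $H$-invariant, $\tau(0)=1$, and $\zeta\in H^\perp\setminus\{1\}$. For every $\mu\in\mathcal P$, some $(\tau,\zeta)\in\mathcal T$ satisfies*
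$$D_\mu(\tau)\le\eta,\qquad\int\tau|\zeta-1|\,d\mu\le\eta,\qquad\mathbb E_{x\in W}\big|\nu\big(x(1-\tau)\big)\big|\le\eta\quad\text{whenever }|\nu|\le\mu.$$

*Proof.* Let $\gamma$ generate $H^\perp$. For an integer $R\ge1$, put $\beta_R=\min\{1,2/(R|\gamma-1|)\}$, with value $1$ on $H$. These functions are continuous and decrease to $1_H$ as $R\to\infty$. They satisfy $|R^{-1}\sum_{k=1}^R\gamma^k|\le\beta_R$.

Consider the inequalities
$$\begin{gathered}D_\mu(\tau)<\eta,\qquad\int\tau|\zeta-1|\,d\mu<\eta,\\ \iint\beta_R(u-v)(1-\tau(u))(1-\tau(v))\,d\mu(u)\,d\mu(v)<\eta^2.\end{gathered}\tag{4}$$
Fix $\mu\in\mathcal P$. Let $E$ be the countable group generated by $H$ and the atoms of $\mu$. Every coset of $E$ other than $E$ itself is $\mu$-null.

First take $\tau=1_E$. Then $D_\mu(\tau)=0$, and the third integral tends to $0$ as $R\to\infty$. Simultaneous Dirichlet approximation on a large finite subset of $E$ gives $\zeta=\gamma^k$, with $k\ge1$, satisfying the second inequality. Thus (4) holds for $1_E$ and suitable $\zeta,R$.

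By regularity of measures and Urysohn's lemma on $\mathbb T/H$, we can approximate $1_E$ in $L^1(\mu+\mu*\mu)$ by continuous $H$-invariant functions $\tau$ with $0\le\tau\le1$ and $\tau(0)=1$. So (4) holds for such a $\tau$.

For this triple $(\tau,\zeta,R)$ all integrands in (4) are continuous, so (4) persists on a weak\* neighbourhood of $\mu$ in $\mathcal P$. Since $\mathcal P$ is weak\* compact, finitely many triples suffice for all $\mu$. By monotonicity we may use the same $R$ in all of them.

Let $\mathcal T$ be the resulting set of pairs, and let $W=\{\gamma,\dots,\gamma^R\}$. Expanding the square bounds $\mathbb E_{x\in W}|\nu(x(1-\tau))|^2$ by the third integral in (4). ∎

## 3. Proof of Theorem D

Let $0<a_1\le1/10$ be a sufficiently small absolute constant, and put
$$a_{n+1}=a_n^3,\qquad\eta_n=a_n^{54},\qquad\varepsilon_0=a_1^6.$$
All constants implicit in $O(\cdot)$ are absolute and independent of $a_1$.

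### Step 1. Construction of $f$ and $g$

Start with $H_0=\{0\}$ and $X_0=\{1\}$. For $n\ge1$, apply Lemma 3 to $(X_{n-1},H_{n-1},\eta_n)$ to obtain $H_n',z_n,Y_n,U_n$. Then proceed as follows.

- If $G$ is discrete, put $W_n=\{1\}$ and $H_n=H_n'$.
- If $G=\mathbb T$, apply Lemma 4 to $(H_n',\eta_n)$ to obtain $W_n$ and $\mathcal T_n$. Let $H_n\supset H_n'$ be the finite group generated by the kernels of all characters $\zeta$ occurring in $\mathcal T_n$.

In both cases put
$$X_n=X_{n-1}\,(Y_n\cup\{1\})\,(W_n\cup\{1\}).$$
For the circle, $Y_{n+1}W_{n+1}\subset H_n^\perp\subset(\ker\zeta)^\perp=\langle\zeta\rangle$ whenever $(\tau,\zeta)\in\mathcal T_n$. We can therefore fix $L_n$ such that
$$Y_{n+1}W_{n+1}\subset\{\zeta^l:|l|\le L_n\}\qquad\text{for all }(\tau,\zeta)\in\mathcal T_n.\tag{5}$$

A *selection* consists, for each $j\ge1$, of a non-empty set $I_j\subset Y_j$, characters $y_j\in I_j$ and $x_j\in W_j$, and, for the circle, a pair $(\tau_j,\zeta_j)\in\mathcal T_j$. Given a selection, put $m_j=\mathbb E_{y\in I_j}\,y$ and
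$$\chi_n^{s,t}=\Big(\prod_{j<n}y_j\Big)\Big(\prod_{j\le n+2}x_j\Big)\,m_n^{[s]}\,m_{n+1}^{[t]}\,m_{n+2},\qquad\chi_n=\chi_n^{0,0}.$$
An *$n$-tail* is a function $w$ of the following form.

- If $G$ is discrete, $w=m_{n+3}\cdots m_M$ for some $M\ge n+2$, where the empty product is $1$.
- If $G=\mathbb T$, either $w=1$ or $w=\tau_{n+2}\,\zeta_{n+2}^{\,l}$ with $|l|\le L_{n+2}$.

Every $n$-tail is $H_{n+2}'$-invariant and equals $1$ at $0$.

If $G$ is discrete, let $k_j=\delta_0$. If $G=\mathbb T$, fix $j$ and consider all functions $\chi=\chi_n^{s,t}w$ with $n\le j$, over all selections, all $n$-tails $w$ and all $s,t\in\mathbb D$. Apart from $s$ and $t$, only finitely many choices enter. So this family is equicontinuous by (2). Choose a probability density $k_j$ supported so close to $0$ that
$$|(z_j*k_j)(\chi)-z_j(\chi)|\le\eta_j\tag{6}$$
throughout the family. In the discrete case (6) is trivial.

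Now define
$$f=\sum_{j\text{ odd}}a_j\,z_j*k_j,\qquad g=\sum_{j\text{ even}}a_j\,z_j*k_j.$$
These belong to $L^1(G)$, and $\|f\|+\|g\|\le3a_1$.

Let $\phi,\psi,c$ be as in Theorem D. Then
$$\mu=|f|+|g|+|\phi|+|\psi|\in\mathcal P.$$
From now on, fix $I_j$ as given by Lemma 3(c) for this $\mu$. For the circle, also fix $(\tau_j,\zeta_j)$ as given by Lemma 4. The characters $y_j\in I_j$ and $x_j\in W_j$ remain arbitrary until Step 4.

### Step 2. The values of $f$ and $g$

Let $\chi=\chi_n^{s,t}w$, where $w$ is an $n$-tail. We claim that $f(\chi)$ and $g(\chi)$ are, in an order determined by the parity of $n$,
$$a_nU_n(s)+O(a_n^{27})\qquad\text{and}\qquad a_{n+1}U_{n+1}(t)+O(a_n^{27}).\tag{7}$$

*Terms with $j<n$.* Write $\chi=\gamma v$, where $\gamma=\big(\prod_{i<j}y_ix_i\big)y_j\in X_{j-1}Y_j$. Every remaining factor of $\chi$ is $H_j'$-invariant, so $v$ is too. Since $z_j$ is supported on $H_j'$, Lemma 3(a) gives
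$$(z_j*k_j)(\chi)=z_j(\gamma)\,k_j(\gamma v)=0.$$

*Terms with $n\le j\le n+2$.* Put $(s_n,s_{n+1},s_{n+2})=(s,t,0)$. On $H_j'$ we have
$$\chi=\gamma\prod_{i=n}^jm_i^{[s_i]},\qquad\text{where }\gamma=\prod_{i<n}y_i\prod_{i<j}x_i\in X_{j-1}.$$
Lemma 3(b) gives $\int|\gamma-1|\,d|z_j|\le\eta_j$. For $i<j$ we have $Y_i\subset X_{j-1}$, so it also gives $\int|m_i-1|\,d|z_j|\le\eta_j$. By (2) and Cauchy–Schwarz,
$$\int|m_i^{[s_i]}-1|\,d|z_j|\le5\sqrt{2\eta_j}\qquad(n\le i<j).$$
Together with (6) and Lemma 3(c), this yields
$$(z_j*k_j)(\chi)=z_j\big(m_j^{[s_j]}\big)+O(\sqrt{\eta_j})=U_j(s_j)+O(a_n^{27}).$$
For $j=n+2$ the main term is $U_{n+2}(0)=0$.

*Terms with $j\ge n+3$.* Their total contribution is at most $2\sum_{j\ge n+3}a_j=O(a_n^{27})$.

This proves (7).

### Step 3. The self-improving estimate

For the same $\chi$ we have $\chi(0)=1$. By (1) and Lemmas 3 and 4, $D_\mu(\chi)=O(\eta_n)$. Integrate $\chi$ against both sides of $\phi*\psi=f*g+c\delta_0$. By (1) and (7),
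$$\phi(\chi_n^{s,t}w)\,\psi(\chi_n^{s,t}w)=c+a_na_{n+1}U_n(s)U_{n+1}(t)+O(a_n^{27}),\tag{8}$$
uniformly on $\mathbb D^2$. Both factors on the left are holomorphic in $(s,t)$ and bounded by $1$.

Define a seminorm on bounded continuous functions by
$$r(\chi)=|\phi(\chi)|+|\psi(\chi)|.$$
Apply Lemma 1 to (8), with $\kappa\ge a_n^4/400$ and $\eta=O(a_n^{27})$. If $a_1$ is small enough, then for every $n$ and every $n$-tail $w$,
$$r(\chi_nw)\le a_n^5\quad\Longrightarrow\quad r(\chi_nw)\le a_n^{20}.\tag{9}$$
By (7), the hypothesis holds at $n=1$ for every $1$-tail $w$:
$$r(\chi_1w)\le2\varepsilon_0+O(a_1^{27})\le a_1^5.\tag{10}$$

Whenever the hypothesis of (9) holds, (8) at $s=t=0$ gives $|c|=O(a_n^{27})$. It therefore suffices to show that, for arbitrarily large $n$, this hypothesis holds for some choice of the $y_j$, the $x_j$ and the tail.

### Step 4(a). Discrete groups

Fix $M\ge4$. For $1\le n\le M-2$, put
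$$v_n=y_1\cdots y_{n-1}\,m_n\cdots m_M.$$
This is $\chi_n$ times an $n$-tail. We choose the $y_n$ successively so that $r(v_n)\le a_n^5$ throughout this range.

The case $n=1$ is (10). Suppose that the bound holds for some $n<M-2$. Apply the last inequality in Lemma 3(c) to the two measures obtained by multiplying $\phi$ and $\psi$ by $y_1\cdots y_{n-1}m_{n+1}\cdots m_M$. It gives $y_n\in I_n$ with $r(v_{n+1}-v_n)\le2\eta_n$. By (9),
$$r(v_{n+1})\le a_n^{20}+2\eta_n\le a_n^{15}=a_{n+1}^5.$$
Since $M$ is arbitrary, $c=0$.

### Step 4(b). The circle

Put $\chi_n'=\chi_nm_{n+3}x_{n+3}$. Thus $\chi_{n+1}$ is obtained from $\chi_n'$ by replacing the factor $m_n$ with $y_n$.

Choose all $y_j\in I_j$ and $x_j\in W_j$ independently and uniformly at random, and set
$$E_n=r\big(\chi_n(1-\tau_{n+2})\big)+r\big(\chi_n'(1-\tau_{n+2})\big)+r(\chi_{n+1}-\chi_n').$$
Each of the three terms has expectation at most $2\eta_n$. For the first two, condition on all variables except $x_{n+2}$ and use Lemma 4. For the third, condition on all variables except $y_n$ and use Lemma 3(c). Hence
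$$\mathbb E\sum_na_n^{-20}E_n\le6\sum_na_n^{34}<1.$$
Fix an outcome for which $E_n\le a_n^{20}$ for every $n$.

We prove by induction that $r(\chi_n)\le a_n^5$, starting from (10). Assume this for $n$, and write $(\tau,\zeta)=(\tau_{n+2},\zeta_{n+2})$. By (9),
$$r(\chi_n\tau)\le r(\chi_n)+E_n\le2a_n^{20}\le a_n^5.$$
A second application of (9) gives $r(\chi_n\tau)\le a_n^{20}$.

Changing $l$ by $1$ changes $r(\chi_n\tau\zeta^l)$ by at most $\int\tau|\zeta-1|\,d\mu\le\eta_n$. Since $a_n^{20}+\eta_n\le a_n^5$, we can apply (9) after each such change, so the errors do not accumulate. Thus
$$r(\chi_n\tau\zeta^l)\le a_n^{20}\qquad(|l|\le L_{n+2}).$$
By (5), $m_{n+3}x_{n+3}$ is a convex combination of these powers $\zeta^l$. Therefore $r(\chi_n'\tau)\le a_n^{20}$, and
$$r(\chi_{n+1})\le r(\chi_n'\tau)+E_n\le2a_n^{20}\le a_{n+1}^5.$$
This completes the induction. Hence $c=0$, and Theorem D is proved. ∎

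## 4. The classification

We use three elementary facts.

1. Openness and uniform openness pass to images under continuous surjective homomorphisms of Banach algebras [DK, Lemma 3.1]. In particular, they pass from $L^1(G)$ to $L^1(G/N)$ for every closed normal subgroup $N$.
2. Multiplication in $\mathbb C^n$ is uniformly open, with $\delta=\varepsilon^2/4$ for the maximum norm [DK, Proposition 4.5].
3. Multiplication in $M_n(\mathbb C)$ is not open for $n\ge2$. Indeed, following [F, Lemma 2.4], take $a,b$ with $ab=0\ne ba$. If $a'b'=cI$ with $c\ne0$, then $b'a'=cI$. This is impossible when $(a',b')$ is near $(a,b)$ and $c$ is small.

### Proof of Theorem A

Suppose that convolution on $\ell^1(G)$ is open. By Flores's theorem, $G$ is an abelian torsion group. If $G$ were infinite, openness would fail at the pair $(f,g)$ of Theorem D. So $G$ is finite.

For locally compact $G$, taking the discrete part of a measure is a continuous homomorphism of $M(G)$ onto $\ell^1(G_d)$, where $G_d$ is $G$ with the discrete topology. So openness of convolution on $M(G)$ also forces $G$ to be finite and abelian.

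Conversely, the group algebra of a finite abelian group $G$ is isomorphic to $\mathbb C^{|G|}$. ∎

The positive part of Theorem B rests on the following lemma.

**Lemma 5.** *Let $A$ be a commutative Banach algebra with an approximate identity consisting of norm-one idempotents $e$ such that each $eA$ is isomorphic to some $\mathbb C^n$. Then multiplication in $A$ is open.*

*Proof.* Given $a,b\in A$ and $\varepsilon>0$, choose such an $e$ with $\|a-ea\|,\|b-eb\|<\varepsilon$. The closed ideal $J=(1-e)A$ has an approximate identity bounded by $2$. By Cohen's factorization theorem [HR, (32.22)], each $k\in J$ is a product $uv$ in $J$ with $\|u\|\le2$ and $v$ arbitrarily close to $k$. After rescaling, we may take $\|u\|,\|v\|\le2\|k\|^{1/2}$.

If $\|h\|$ is small enough, then $e(ab+h)=a_0b_0$, where $a_0,b_0\in eA$ are within $\varepsilon$ of $ea,eb$. Also $\|(1-e)(ab+h)\|\le4\varepsilon^2$, so $(1-e)(ab+h)=uv$ with $u,v\in J$ of norm at most $4\varepsilon$. Then
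$$ab+h=(a_0+u)(b_0+v),$$
and the two factors are within $6\varepsilon$ of $a$ and $b$. ∎

### Proof of Theorem B

*Sufficiency.* Let $G$ be profinite and abelian. Apply Lemma 5 to the Haar probability measures $e_V$ of the open subgroups $V$ of $G$.

*The circle.* Suppose that convolution on $L^1(\mathbb T)$ is open at the pair $(f,g)$ of Theorem D. Let $F_k$ be the Fejér kernels, which have norm $1$. For some fixed $c>0$ and all $k$, we can write
$$f*g+cF_k=\phi_k*\psi_k,\qquad\|\phi_k-f\|,\ \|\psi_k-g\|\le\varepsilon_0.$$
Pass to weak\* subsequential limits $\phi,\psi\in M(\mathbb T)$. They satisfy the same norm bounds, and comparing Fourier coefficients gives $\phi*\psi=f*g+c\delta_0$. This contradicts Theorem D. So convolution on $L^1(\mathbb T)$ is not open.

*Necessity.* We first make two observations about any locally compact group $Q$ for which $L^1(Q)$ has open convolution.

**(i) If $Q$ is abelian, then it is profinite.** Suppose that the identity component $Q_0$ is non-trivial. Then some character of $Q$ maps $Q_0$ onto the circle. This character is an open map, by the open mapping theorem for the $\sigma$-compact group $Q_0$. So $\mathbb T$ is a quotient of $Q$, which we have excluded. Thus $Q$ is totally disconnected and has a compact open subgroup. That subgroup has finite index by Theorem A.

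**(ii) If all irreducible unitary representations of $Q$ are finite-dimensional, then $Q$ is abelian.** An irreducible representation of dimension $n$ maps $L^1(Q)$ onto $M_n(\mathbb C)$, so $n=1$. Irreducible representations separate points by the Gelfand–Raikov theorem, so $Q$ is abelian. The hypothesis of (ii) holds for compact groups and for groups with an open abelian subgroup of finite index [M].

Now let $G$ be an [IN]-group with open convolution. We use two structure theorems. An [IN]-group has a compact normal subgroup whose quotient has a base of conjugation-invariant identity neighbourhoods [I]. A group with such a base has an open normal subgroup isomorphic to $\mathbb R^d\times K$, with $K$ compact [GM, Theorem 2.13].

Here $K$ is the largest compact subgroup of $\mathbb R^d\times K$, so it is normal in the ambient group. Consequently, $G$ has a compact normal subgroup $C$ such that $Q=G/C$ contains $\mathbb R^d$ as an open normal subgroup.

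By Theorem A, $Q/\mathbb R^d$ is finite. By (ii) and (i), $Q$ is compact, and hence so is $G$. Applying (ii) and (i) to $G$ shows that $G$ is abelian and profinite.

*Uniform openness.* Suppose that convolution on $L^1(G)$ is uniformly open, and let $\delta$ correspond to $\varepsilon$. We already know that $G$ is profinite and abelian. Given $\alpha,\beta,\rho\in M(G)$ with $\|\rho\|<\delta$, write, for each open subgroup $V$,
$$(e_V*\alpha)*(e_V*\beta)+e_V*\rho=\phi_V*\psi_V,$$
with $\phi_V,\psi_V$ within $\varepsilon$ of $e_V*\alpha,e_V*\beta$.

Take a weak\* cluster point $(\phi,\psi)$ as $V$ shrinks to the identity. Then $\|\phi-\alpha\|,\|\psi-\beta\|\le\varepsilon$, and Fourier coefficients show that $\phi*\psi=\alpha*\beta+\rho$. Thus $M(G)$ has open convolution, and $G$ is finite by Theorem A. The converse follows from fact 2. ∎

**Corollary 6.** *Let $G$ be a locally compact group. If the Fourier algebra $A(G)$ has open multiplication, then $G$ is a discrete torsion group. If $G$ is discrete and locally finite, then $A(G)$ has open multiplication.*

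*Proof.* For a closed abelian subgroup $H$, restriction maps $A(G)$ onto $A(H)\cong L^1(\widehat H)$ [H]. If $A(G)$ has open multiplication, Theorem B shows that every such $H$ is a discrete torsion group. In particular, $G$ is torsion.

A non-trivial connected locally compact group has a non-trivial one-parameter subgroup, so $G$ is totally disconnected. Every infinite compact group has an infinite abelian subgroup [Z], whose closure is not discrete. Hence a compact open subgroup of $G$ is finite, and $G$ is discrete.

For the second assertion, apply Lemma 5 to the indicator functions of the finite subgroups. ∎

## 5. Proof of Theorem C

We use a permutation group of the kind considered by Willis [W] and by Akin, Glasner and Weiss [AGW].

Partition $\mathbb N$ into blocks $B_j$ with $|B_j|=j$. Let $G$ be the group of permutations that preserve all but finitely many blocks setwise. Put
$$F_n=\operatorname{Sym}(B_1\cup\dots\cup B_n),\qquad V_n=\prod_{j>n}\operatorname{Sym}(B_j),\qquad K_n=F_n\times V_n.$$
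Give each $K_n$ its compact product topology, and declare it open in $G=\bigcup_nK_n$. Then $G$ is a second countable locally compact group that is neither compact nor abelian.

Write convolution as juxtaposition, and let $e_C$ denote the Haar probability measure of a compact subgroup $C$. The compactly supported locally constant functions form a dense subalgebra $A_0$ of $L^1(G)$. Uniform openness passes from a dense subalgebra to its completion [DK, Proposition 3.4], so it suffices to treat $A_0$.

Let $a,b,h\in A_0$ with $\|h\|<\varepsilon^2/4$. Choose $n$ such that all three are supported in $K_n$ and bi-invariant under $V_n$. Put $e=e_{V_n}$ and $p=e_{K_n}=e_{F_n}e$.

We first correct the integral. By fact 2, there are scalars $\alpha,\beta$ of modulus less than $\varepsilon$ with
$$\Big(\int a+\alpha\Big)\Big(\int b+\beta\Big)=\int a\int b+\int h.$$
Put $a_0=a+\alpha p$, $b_0=b+\beta p$ and $k=h-(\int h)p$. Since $ap=(\int a)p$ and $pb=(\int b)p$, we have
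$$a_0b_0+k=ab+h.$$
Moreover, $\|k\|<\varepsilon^2/2$, $ek=k$ and $e_{F_n}k=pk=0$. Thus the measure $q=\delta_{\mathrm{id}}-e_{F_n}$ satisfies $qk=k$.

Choose a finitely supported permutation $x$ that carries $B_1\cup\dots\cup B_n$ into a single later block. Then $xF_nx^{-1}\subset V_n$, so
$$e\,\delta_x\,q=0,\qquad q\,\delta_{x^{-1}}\,e=0.$$
Define $u,v\in A_0$ by
$$u=\varepsilon\,e\,q\,\delta_{x^{-1}},\qquad v=\varepsilon^{-1}\delta_x\,k=\varepsilon^{-1}\delta_x\,q\,k.$$
Then $uv=k$ and $ue=ev=0$. Also $\|u\|\le2\varepsilon$ and $\|v\|<\varepsilon/2$.

Since $a_0=a_0e$ and $b_0=eb_0$, the cross terms $a_0v$ and $ub_0$ vanish. Hence
$$(a_0+u)(b_0+v)=a_0b_0+k=ab+h.$$
The two factors are within $3\varepsilon$ of $a$ and $b$, which proves uniform openness. ∎
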